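\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Uniqueness and the optimal Beckner inequality]{Uniqueness below $\alpha=\frac12$ and the optimal Beckner inequality for axially symmetric functions on $\Sp^4$ and $\Sp^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even $N\ge4$ we classify the axially symmetric solutions of the $Q$-curvature type equation on $\Sp^N$ with parameter $\alpha\in[\frac1{N+1},1)$. They are known to be constant for $\alpha\ge\frac12$. We prove that for $\frac1{N+1}<\alpha<\frac12$ there is exactly one nonconstant solution, and that it is even, is nondegenerate up to rotations and has Morse index $N+2$. As a consequence we obtain the best possible form of Beckner's inequality for axially symmetric functions with center of mass at the origin, together with its unique extremal at each energy level. We also show that the branch bifurcating at $\alpha=\frac1{N+1}$ is a smooth graph over $0<\alpha<\frac12$.
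\end{abstract}

\maketitle

{\bf Key words}: Beckner's inequality, $Q$-curvature equation, Paneitz operator, Uniqueness, Total positivity, Bifurcation

\medskip
{\bf 2020 AMS subject classification}: 35A02, 35A23, 35B32, 35J35, 53C18

\section{Introduction}

Let $N=2n\ge4$ be even. This paper concerns the equation
\begin{equation}\label{eq}
\alpha Pu+(N-1)!\left(1-\frac{e^{Nu}}{\int_{\Sp^N}e^{Nu}dw}\right)=0\quad\text{on }\Sp^N,
\end{equation}
where $\alpha>0$, $dw$ is the uniform probability measure, and
$$P=\prod_{k=0}^{n-1}\big(-\Delta+k(N-1-k)\big).$$
For $N=4$ this is the Paneitz operator. Put $\bar u=\int u\,dw$ and
$$\E(u)=\frac{N}{(N-1)!}\int_{\Sp^N}uPu\,dw,\qquad \Phi(u)=\ln\int_{\Sp^N}e^{N(u-\bar u)}dw.$$
Solutions are the critical points of $J_\alpha=\frac{(N-1)!}N(\frac\alpha2\E-\Phi)$ in $H^n(\Sp^N)$. They are smooth, and we normalize them by $\bar u=0$. Beckner's inequality \cite{B} says that $\Phi\le\frac12\E$. Chang and Yang \cite{CY} showed that, at the cost of an additive constant, the coefficient can be lowered on
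$$\mathfrak L=\Big\{u\in H^n(\Sp^N):\int_{\Sp^N}e^{Nu}\xi\,dw=0\Big\}.$$
We write $\mathfrak L_r$ for the functions in $\mathfrak L$ that depend only on $x=\xi_1$. For functions of $x$, equation \eqref{eq} reads (see \cite{GHX2})
\begin{equation}\label{ode}
\alpha(-1)^n\big[(1-x^2)^nu'\big]^{(N-1)}+(N-1)!\left(1-\frac{e^{Nu}}{\int_{\Sp^N}e^{Nu}dw}\right)=0 .
\end{equation}

Gui, Hu and Xie \cite{GHX1} proved for $N=4$ that \eqref{ode} has only constant solutions when $\frac{473+\sqrt{209329}}{1800}\le\alpha<1$, and hence that $J_\alpha\ge0$ on $\mathfrak L_r$. They also proved rigidity at $\alpha=\frac15$ and found a nonconstant solution for each $\alpha\in(\frac15,\frac12)$; see \cite{GHX2} for other dimensions. The sharp threshold $\frac12$ was reached by Li, Wei and Ye \cite{LWY} for $N=4$, and by Gui, Li, Wei and Ye \cite{GLWY1,GLWY4} for all even $N$. Symmetry is no longer needed in that range. The inequality
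\begin{equation}\label{cy}
\Phi(u)\le\tfrac14\E(u),\qquad u\in\mathfrak L,
\end{equation}
is proved in \cite{GLWY3}, following \cite{GLWY2}, and it is shown in \cite{GHLWXY} that all solutions of \eqref{eq} are constant for $\frac12\le\alpha\ne1$. The corresponding results on $\Sp^2$ are in \cite{GW,GM}.

Below $\frac12$, the works above give existence through global bifurcation, but not the number of solutions or the shape of the branch. On $\Sp^2$, Shi, Sun, Tian and Wei \cite[Section 6]{SSTW} obtained uniqueness of the nontrivial axially symmetric solution near the bifurcation value and asked for the exact number of solutions. Our first result extends the classification from $[\frac12,1)$ down to
$$\alpha_*=\frac1{N+1}.$$

\begin{theorem}\label{main1}
Let $N\ge4$ be even and $\alpha_*\le\alpha<1$. If $\alpha_*<\alpha<\frac12$, then \eqref{ode} has exactly one nonconstant solution $u_\alpha$. Otherwise it has none.

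The function $u_\alpha$ is even in $x$, and its derivatives of every positive order are nonnegative on $[0,1]$. As $\alpha\uparrow\frac12$, the probability measure proportional to $e^{Nu_\alpha}dw$ tends to the average of the Dirac masses at the two poles.
\end{theorem}

On $\Sp^4$ the classification thus covers $\frac15\le\alpha<1$. The solutions $u_\alpha$ also determine the best inequality between $\Phi$ and $\E$ on $\mathfrak L_r$.

\begin{theorem}\label{main2}
The map $\alpha\mapsto\E(u_\alpha)$ is an increasing diffeomorphism of $(\alpha_*,\frac12)$ onto $(0,\infty)$. Let $\alpha(E)$ be its inverse. Then
\begin{equation}\label{opt}
\Phi(u)\le\frac12\int_0^{\E(u)}\alpha(E)\,dE\qquad\text{for all }u\in\mathfrak L_r.
\end{equation}
Equality holds if and only if $u-\bar u$ is $0$ or one of the $u_\alpha$, $\alpha_*<\alpha<\frac12$.
\end{theorem}

Since $\alpha(E)<\frac12$, this is strictly stronger than \eqref{cy} for every nonconstant $u\in\mathfrak L_r$. Since equality occurs at every energy, no smaller function of $\E(u)$ is possible. Our last result describes the whole branch.

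\begin{theorem}\label{main3}
{\rm(i)} For $0<\alpha<\alpha_*$, equation \eqref{ode} has exactly one even solution $u_\alpha$ whose derivative has no zero in $(0,1)$.

{\rm(ii)} With $u_{\alpha_*}=0$, the curve $\alpha\mapsto u_\alpha$ is smooth on $(0,\frac12)$. For $\alpha\ne\alpha_*$, the kernel of $J_\alpha''(u_\alpha)$ contains no nonconstant function of $x$.

{\rm(iii)} For $\alpha_*<\alpha<\frac12$, the form $J_\alpha''(u_\alpha)$ on the full space $H^n(\Sp^N)/\R$ has Morse index $N+2$. Its kernel is spanned by the infinitesimal rotations of $u_\alpha$.
\end{theorem}

For $N=4$ the two halves of this curve are the continua $\mathcal B_2^\pm$ of \cite[Section 5]{GHX1}. They therefore meet no other axially symmetric branch, which settles for $k=2$ a question raised there.

We prove nondegeneracy of all the solutions in question and then continue them to a parameter where they can be counted. This scheme is that of Amick--Toland \cite{AT} and Frank--Lenzmann \cite{FL}. The use of total positivity to locate eigenvalues of a linearized operator goes back at least to Albert \cite{Al}. The Pohozaev identity \eqref{poho} is from \cite{GHX1,GHX2}, and the weighted sum in \eqref{qe} was exploited in \cite{GLWY2}. The new ingredients are an a priori convexity estimate, a spectral bound on a half-line that forces evenness, and the representation \eqref{qg}.

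Section 2 contains the preliminaries and identities. Convexity and evenness are proved in Section 3, and the linearized equation is studied in Section 4. Theorems \ref{main1} and \ref{main3} are proved in Section 5, and Theorem \ref{main2} in Section 6. Section 7 lists what remains open.

\section{Preliminaries and Integral Identities}

Let $\sigma_m$ be the probability measure on $[-1,1]$ proportional to $(1-x^2)^{m/2-1}dx$. Let $F_k^m$ be its orthogonal (Gegenbauer) polynomials, with $F_k^m(1)=1$. We use the classical formulas
\begin{equation}\label{geg}
\begin{gathered}
\int(F_k^m)^2d\sigma_m=\frac{m-1}{(2k+m-1)\binom{k+m-2}k},\qquad (F_k^m)'=\frac{k(k+m-1)}mF_{k-1}^{m+2},\\
(1-x^2)F_k^{m+2}=\frac m{2k+m+1}\,(F_k^m-F_{k+2}^m).
\end{gathered}
\end{equation}
Write $\sigma=\sigma_N$ and $F_k=F_k^N$. Then $PF_k=N!\lambda_kF_k$ with $\lambda_k=\binom{k+N-1}N$. Define $G$ by $G1=0$ and $GF_k=F_k/\lambda_k$ for $k\ge1$.

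From now on $0<\alpha<1$, and for a solution $u$ of \eqref{ode} we put
$$\lambda=\frac1\alpha,\qquad v=Nu,\qquad f=\frac{e^v}{\int e^vd\sigma}.$$
These functions are smooth in $x\in[-1,1]$, and the equation becomes
\begin{equation}\label{v}
Pv=\lambda N!\,(f-1),\qquad\text{that is,}\qquad \alpha\ln f-Gf=\text{const}.
\end{equation}

\subsection{The cylinder}
Set $x=\tanh t$. Primes denote $d/dx$, and $\partial=d/dt=(1-x^2)\,d/dx$. The operators $B_a=(x\frac d{dx}+a)(x\frac d{dx}+a+1)-\frac{d^2}{dx^2}$ satisfy
$$(a^2-\partial^2)(h\sech^at)=(B_ah)\sech^{a+2}t,\qquad (B_ah)'=B_{a+1}h'.$$
By the first identity, $B_{N-2}\cdots B_2B_0$ is symmetric in $L^2(\sigma)$. It sends $x^k$ to $N!\lambda_kx^k$ plus lower order terms, so it equals $P$. Hence, for $j\ge0$,
\begin{equation}\label{Pj}
\PP_j\big(h^{(j)}\sech^jt\big)=(Ph)^{(j)}\sech^{N+j}t,\qquad \PP_j:=\prod_{i=0}^{n-1}\big((j+2i)^2-\partial^2\big).
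\end{equation}
Put $p_0=N!\sech^Nt$ and $p=\lambda fp_0$. Then
\begin{equation}\label{cyl}
\PP_0v=p-\lambda p_0,\qquad \PP_0x=p_0x,\qquad \PP_j\big(v^{(j)}\sech^jt\big)=p\,\frac{f^{(j)}}f\sech^jt\quad(j\ge1).
\end{equation}
For $j\ge1$ let $K_j=\sqrt p\,\PP_j^{-1}\sqrt p$, acting on $L^2(\R)$. Its norm is nonincreasing in $j$.

Since $\int\partial v\,\PP_0v\,dt=0$ and $\int xv\,d\sigma=\lambda\int xf\,d\sigma$, we have
$$0=\int(1-x^2)v'(f-1)\,d\sigma=N(1-\lambda)\int xf\,d\sigma .$$
This gives the Kazdan--Warner identity $\int xf\,d\sigma=0$.

\subsection{Total positivity}
A kernel $K$ is \emph{totally nonnegative} (TN) if $\det K(t_i,s_j)\ge0$ for all increasing finite sequences $(t_i)$ and $(s_j)$ of equal length. We use the following facts; see \cite{GK,Ka,Ke}.

\begin{itemize}
\item[(T0)] A kernel $A(\min(t,s))B(\max(t,s))$ with $A,B>0$ and $A/B$ increasing is TN. Compositions of TN kernels are TN.
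\item[(T1)] If $K$ is TN, then $Kh$ has at most as many sign changes as $h$. If the two numbers are equal and finite, then $Kh$ and $h$ start with the same sign. Moreover, if $h_1,Kh_1>0$ and $h_2/h_1$ is monotone, then $Kh_2/Kh_1$ is monotone in the same direction.
\item[(T2)] (Kellogg) Let $K$ be continuous, symmetric and TN on a compact square, with $\det K(t_i,t_j)>0$ for distinct interior points. Then its nonzero eigenvalues are positive and simple. In decreasing order, the $j$-th eigenfunction has exactly $j-1$ interior zeros, all of them sign changes. The quotient of the first two eigenfunctions is strictly monotone.
\end{itemize}

By (T0), the Green kernels of $a^2-\partial^2$ on $\R$, or on $(0,\infty)$ with a Dirichlet or Neumann condition, are TN. In the Dirichlet case $a=0$ is allowed. Let $K$ be a product of such Green operators, all on $\R$ or all with the Dirichlet condition. Its Fourier or sine symbol is positive, so its principal minors are positive. Therefore (T2) applies, in the variable $x$, to $\sqrt c\,K\sqrt c$ for any positive continuous weight $c=O(\sech^Nt)$.

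\subsection{Identities}
For a smooth function $h$ with $\int xh\,d\sigma=0$, write $h^\circ=h-\int h\,d\sigma$ and $Y=(N+1)x^2-1$, and define
\begin{gather*}
\theta(h)=\frac1N\int Yh\,d\sigma,\qquad q(h)=\frac1N\int x(1-x^2)(Gh)'\,h^\circ d\sigma,\\
e_k(h)=\int(1-x^2)F_{k-1}^{N+2}\,h^\circ d\sigma\qquad(k\ge1).
\end{gather*}
Then $e_1=-\frac N{N+1}\theta$. We write $q(\cdot,\cdot)$ for the symmetric bilinear form of $q$. For even $h$ and $r\in[0,1]$, let
$$\hat h(r)=\int\big(h(x)-h(\sqrt r\,x)\big)d\sigma .$$
Finally put $d=\frac{N+1}2$, $C_N=\frac12-\alpha_*=\frac{N-1}{2(N+1)}$, and $\av g=d\int_0^1g(r)\,r^{d-1}dr$.

\begin{lemma}\label{lq}
We have
\begin{equation}\label{qe}
q(h)=\frac{N-1}{2N^2}\sum_{k\ge1}(2k+N-1)\,e_k(h)^2,
\end{equation}
and $q(h)>0$ unless $h$ is constant. If $h$ is even, then
\begin{equation}\label{qg}
\theta(h)=\av{\hat h},\qquad q(h)=C_N\av{\hat h^2}.
\end{equation}
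\end{lemma}

\begin{proof}
Let $D=\frac1N(1-x^2)(Gh)'$ and $H=(1-x^2)^{n-1}D$. Then $H$ vanishes to order $n$ at $\pm1$, and $(-1)^nH^{(N-1)}=(N-1)!\,h^\circ$. Integrating by parts,
$$(-1)^n\int_{-1}^1xHH^{(N-1)}dx=\frac{N-1}2\int_{-1}^1(H^{(n-1)})^2dx.$$
Hence $q(h)=\frac12\int D\,QD\,d\sigma$, where $QD=\frac{(-1)^{n-1}}{(N-2)!}\big[(1-x^2)^{n-1}D\big]^{(N-2)}$. The operator $Q$ is symmetric in $L^2(\sigma)$ and preserves degrees, so $QF_k=\binom{k+N-2}kF_k$.

We have $\int D\,d\sigma=\int xh\,d\sigma=0$. By \eqref{Pj} with $j=0$, we also have $P\partial=\partial P-NxP$. For $k\ge1$ this gives
$$\int DF_k\,d\sigma=-\frac1{N\lambda_k}\int(1-x^2)F_k'\,h^\circ d\sigma=-\frac{N-1}{N\binom{k+N-2}k}\,e_k .$$
Parseval's identity and \eqref{geg} now give \eqref{qe}. If $q(h)=0$, then $D=0$ and $h$ is constant.

Let $R$ be the orthogonal polynomial of degree $i$ for a weight $\omega=s^{a-1}(1-s)^{b-1}$ on $[0,1]$, with $R(1)=1$. Rodrigues' formula gives
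$$\frac{\int_0^1s^jR\,\omega\,ds}{\int_0^1s^j\omega\,ds}=\frac{j(j-1)\cdots(j-i+1)}{(j+a+b)\cdots(j+a+b+i-1)}.$$
For $(a,b)=(\frac12,n+1)$ and $s=x^2$ the polynomial is $F_{2i}^{N+2}$. For $(a,b)=(d,1)$ call it $R_i$; then $\av{R_i^2}=d/(2i+d)$. In both cases $a+b=d+1$.

Now let $h_j=x^{2j}/\int x^{2j}d\sigma$. Then $\hat h_j=1-r^j$, and
$$\int(1-x^2)h_j\,d\sigma=\frac N{2(j+d)}=\frac N{N+1}\av{r^j}.$$
Comparing the two cases, we obtain $e_{2i+1}(h)=-\frac N{N+1}\av{\hat hR_i}$ for $h=h_j$, and by density for all even $h$. Since $e_{2i}(h)=0$, \eqref{qg} follows from \eqref{qe} and Parseval's identity.
\end{proof}

For a smooth $h$, put $\delta_h=Yh-x(1-x^2)h'$. Then $\int\varphi\,\delta_h\,d\sigma=\int x(1-x^2)\varphi'h\,d\sigma$ for all smooth $\varphi$. In particular $\int\delta_h\,d\sigma=0$.

\begin{lemma}\label{lpoho}
Every solution satisfies
\begin{equation}\label{poho}
q(f)=(\alpha-\alpha_*)\,\theta(f).
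\end{equation}
Moreover, if $h$ is smooth and even with $\int h\,d\sigma=0$, then
\begin{equation}\label{lin}
\int\Big(\alpha\frac hf-Gh\Big)\delta_f\,d\sigma=N\big[(\alpha-\alpha_*)\theta(h)-2q(f,h)\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be a smooth positive probability density with $\int xk\,d\sigma=0$. Since $\theta(Gk)=\alpha_*\theta(k)$,
$$\int(\alpha\ln k-Gk)\,\delta_k\,d\sigma=N\big[(\alpha-\alpha_*)\theta(k)-q(k)\big].$$
Take $k=f+\varepsilon h$ and use \eqref{v}. The terms of order $0$ and $1$ in $\varepsilon$ are \eqref{poho} and \eqref{lin}.
\end{proof}

In particular, every solution with $\alpha=\alpha_*$ is constant. For a nonconstant solution, $\theta(f)$ has the sign of $\alpha-\alpha_*$.

We call an even function a \emph{valley} if on $[0,1]$ it is first nonincreasing and then nondecreasing. Either part may be empty.

\begin{lemma}\label{valley}
Let $h$ and $k$ be smooth and even, with $k$ nondecreasing on $[0,1]$. Suppose that $h$ is a positive function times a valley, and that $\int h\,d\sigma=\theta(h)=0$. Then $q(k,h)\le0$.
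\end{lemma}

\begin{proof}
We may assume $h\not\equiv0$. The two moment conditions force the sign pattern of $h$ on $(0,1)$ to be $+,-,+$. The function $-r^{n-1/2}\hat h(r)$ is a positive multiple of
$$F(r)=\int_0^r(r-s)^{n-1}h(\sqrt s)\,s^{-1/2}ds.$$
Here $F$ and its first $n-1$ derivatives vanish at $0$, and $F(1)=0$. If $F$ changed sign twice in $(0,1)$, then each of $F',\dots,F^{(n)}$ would change sign at least three times. This is false for $F^{(n)}$. So $\hat h$ changes sign at most once, from $-$ to $+$. Since $\av{\hat h}=0$ and $\hat k$ is nonincreasing, $\av{\hat k\hat h}\le0$.
\end{proof}

\section{Convexity and Even Symmetry}

\begin{proposition}\label{convex}
If $\alpha_*<\alpha<1$ and $v$ is a nonconstant solution, then $\|K_2\|<1$ and $v''>0$ in $(-1,1)$.
\end{proposition}

\begin{proof}
Let $Z_j$ be the positive multiple of $F_j^{N+4}$ with norm one in $L^2(\sigma_{N+4})$. By \eqref{Pj}, the functions $Z_j\sech^2t$ form a complete orthogonal system for the quadratic form of $\PP_2$. In this basis we see that $K_2$ has the same nonzero eigenvalues as $\lambda T$, where
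$$T_{ij}=(\lambda_{i+2}\lambda_{j+2})^{-1/2}\int Z_iZ_jf\,d\sigma_{N+4},\qquad i,j\ge0 .$$
Since $\PP_2^{-1}$ is a convolution, the trace of $K_2$ is a fixed multiple of $\int p\,dt$. This integral does not depend on the probability density $f$. Taking $f=1$, we find
$$\operatorname{tr}T=\sum_{k\ge2}\frac1{\lambda_k}=\frac1{N-1}.$$
So $\|K_2\|<1$ if $\alpha>\frac1{N-1}$.

Now let $\alpha_*<\alpha\le\frac1{N-1}$. Put $\rho=\frac{2N}{N-1}(\alpha-\alpha_*)$ and $e_k=e_k(f)$, and write $e_1=-s\rho$. By \eqref{qe} and \eqref{poho}, $0<s\le1$ and
\begin{equation}\label{tail}
\sum_{k\ge2}(2k+N-1)e_k^2=(N+1)\rho^2s(1-s).
\end{equation}
In particular $|e_3|\le\rho\sqrt{s(1-s)}$, so that $X:=(e_1-e_3)/\rho\in[-\frac54,\frac14]$. By \eqref{geg},
$$\int F_j^{N+4}(f-1)\,d\sigma_{N+4}=\frac{(N+1)(N+3)}{N(2j+N+3)}\,(e_{j+1}-e_{j+3}).$$
Consequently $T_{00}=\alpha_*+X\rho/N$, and for $j\ge1$
\begin{align*}
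T_{0j}^2&=\frac{N+3}{N^2(N+2)}\cdot\frac{(j+1)(j+N+2)}{2j+N+3}\,(e_{j+1}-e_{j+3})^2\\
&\le\frac{N+3}{2N^2(N+2)}\big[(2j+N+1)e_{j+1}^2+(2j+N+5)e_{j+3}^2\big].
\end{align*}
The inequality follows from Cauchy--Schwarz and $4(j+1)(j+N+2)\le(2j+N+1)(2j+N+5)$. Summing and using \eqref{tail}, we get
$$b^2:=\sum_{j\ge1}T_{0j}^2\le\frac{(N+1)(N+3)}{4(N+2)}\,\frac{\rho^2}{N^2}<\frac{N+2}4\,\frac{\rho^2}{N^2}.$$

The block $(T_{ij})_{i,j\ge1}$ is positive semidefinite, so its norm is at most its trace $a=\frac1{N-1}-T_{00}$. Our upper bound on $\alpha$ gives $2\alpha_*-\frac1{N-1}\ge\frac{(N-3)(N-1)}{4N}\rho$. Therefore
$$\alpha-T_{00}=\frac\rho N\Big(\frac{N-1}2-X\Big)>0,\qquad \alpha-a\ge\frac\rho N\Big(\frac{(N-1)^2}4+X\Big)>0.$$
The product of the two brackets is concave in $X$. For $N\ge4$ it is at least $\frac{2N+3}4$ at both $X=-\frac54$ and $X=\frac14$. Hence $(\alpha-T_{00})(\alpha-a)>b^2$. This implies $\|T\|<\alpha$, that is, $\|K_2\|<1$.

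Finally, $f''/f=v''+v'^2$, so \eqref{cyl} gives
$$\sqrt p\,v''\sech^2t=\sum_{i\ge1}K_2^i\big(\sqrt p\,v'^2\sech^2t\big)>0,$$
because the kernel of $K_2$ is positive.
\end{proof}

We now work on the half-line $t>0$. Let $\Gamma_i$ be the Dirichlet Green operator of $4i^2-\partial^2$, and let $\GG=\Gamma_0\cdots\Gamma_{n-1}$. Write $h^{[j]}=\prod_{i<j}(4i^2-\partial^2)h$. If $h$ is smooth in $x\in[0,1]$, then $h^{[j]}=\Gamma_jh^{[j+1]}+h^{[j]}(0)e^{-2jt}$. Hence
\begin{equation}\label{rep}
h=\GG\PP_0h+\sum_{j=0}^{n-1}h^{[j]}(0)\,\omega_j,\qquad\omega_j=\Gamma_0\cdots\Gamma_{j-1}e^{-2jt},\quad\omega_0=1.
\end{equation}
Let $\kappa_1>\kappa_2>\cdots$ be the eigenvalues of $h\mapsto\GG(ph)$ in $L^2((0,\infty),p\,dt)$, and put
$$\chi=-\frac{\partial p}{Np}=x-\frac{\partial v}N,\qquad b_j=-\chi^{[j]}(0),\qquad W=\GG(p\chi).$$
If $v$ is even, then all $b_j$ vanish.

\begin{lemma}\label{half}
Let $v$ be a solution. Assume either that $f$ is strictly increasing on $(0,1)$ and $b_0,\dots,b_{n-1}\ge0$, or that $f$ is strictly decreasing on $(0,1)$ and $b_0=\dots=b_{n-1}=0$. Then $\kappa_1>1>\kappa_2$.
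\end{lemma}

\begin{proof}
Differentiating \eqref{cyl} gives $\PP_0\chi=p\chi-(\lambda-1)p_0x$. By \eqref{rep}, $x=\GG(p_0x)$ and
\begin{equation}\label{chi}
\chi=W-y,\qquad y=(\lambda-1)x+\sum_jb_j\omega_j>0.
\end{equation}
Let $\phi_1>0$ and $\phi_2$ be the first two eigenfunctions, with $\phi_2/\phi_1$ increasing. We treat the increasing case first, and compare $\phi_1$, $W$ and $y$ with $x$.

(a) \emph{$\phi_1/x$ is nondecreasing and not constant.} If $h/x$ is positive and nondecreasing, then so is $ph/(p_0x)$. By (T1), so is $\GG(ph)/x$. Iterating from $h=x$ and normalizing, we obtain $\phi_1$ in the limit. If $x$ were an eigenfunction, $f$ would be constant on $(0,1)$.

(b) \emph{$W/x$ is positive and nondecreasing.} Let $\tilde\Gamma_i$ be the Neumann Green operators, so that $\Gamma_i\partial=\partial\tilde\Gamma_i$ for $i\ge1$. Since $W=-\frac1N\GG\partial p$ and $x=-\frac1N\GG\partial p_0$,
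\begin{equation}\label{dW}
\partial W=\tfrac1N\tilde\Gamma_1\cdots\tilde\Gamma_{n-1}p,\qquad\partial x=\tfrac1N\tilde\Gamma_1\cdots\tilde\Gamma_{n-1}p_0.
\end{equation}
By (T1), $\partial W/\partial x$ is positive and nondecreasing. Also $W(0)=0$.

(c) \emph{$y/x$ is nonincreasing.} We have $x=\Gamma_0\cdots\Gamma_{j-1}x^{[j]}$ with $x^{[j]}=(2j)!\,x\sech^{2j}t$. The quotient $e^{-2jt}/x^{[j]}$ is decreasing, so $\omega_j/x$ is nonincreasing by (T1).

For $h>0$ let $m(h)=\int h\phi_2p\,dt\big/\int h\phi_1p\,dt$. This is the mean of $\phi_2/\phi_1$ with respect to the weight $h\phi_1p$. By (a)--(c) and Chebyshev's integral inequality,
\begin{equation}\label{cheb}
m(y)<m(\phi_1)=0,\qquad m(y)\le m(W).
\end{equation}
Put $c_i=\int\chi\phi_ip\,dt$. The corresponding coefficients of $W$ and $y$ are $\kappa_ic_i$ and $(\kappa_i-1)c_i$. Since $W,y>0$, we get $c_1>0$ and $\kappa_1>1$. Moreover
$$m(y)=\frac{(\kappa_2-1)c_2}{(\kappa_1-1)c_1},\qquad m(W)-m(y)=\frac{c_2}{c_1}\cdot\frac{\kappa_1-\kappa_2}{\kappa_1(\kappa_1-1)}.$$
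So \eqref{cheb} gives $c_2\ge0$ and $(\kappa_2-1)c_2<0$, whence $\kappa_2<1$.

In the decreasing case $y/x$ is constant, and the monotonicities in (a) and (b) are reversed. Both inequalities in \eqref{cheb} are then reversed, and again $\kappa_2<1$.
\end{proof}

\begin{proposition}\label{even}
If $\alpha_*<\alpha<1$, then every solution is even.
\end{proposition}

\begin{proof}
Suppose that $U(t)=v(t)-v(-t)\not\equiv0$. Then $\PP_0U=p(t)-p(-t)=cU$, where
$$c=\lambda p_0\int_0^1f(x)^sf(-x)^{1-s}ds.$$
By Proposition \ref{convex}, $c/p_0$ is an even, strictly convex function of $x$. So it is strictly increasing for $t>0$. By \eqref{rep}, $U=\GG(cU)$. By (T2), $U$ has finitely many nodal intervals $I_1<\dots<I_r$ in $(0,\infty)$, and its signs on them alternate. After replacing $v(x)$ by $v(-x)$ if necessary, $U>0$ on $I_1$.

\emph{Case $r\le2$.} From $\int xf\,d\sigma=0$ and $\PP_0x=p_0x$ we get
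$$\int_0^\infty cUx\,dt=\int_0^\infty p_0Ux\,dt=0.$$
This excludes $r=1$. If $r=2$ and $t_1$ is the zero of $U$, then $\big(c-\frac{c(t_1)}{p_0(t_1)}p_0\big)Ux$ is negative almost everywhere but has integral zero. This is a contradiction.

\emph{Case $r\ge3$.} We have $U^{[j]}=\Gamma_jU^{[j+1]}$, $U^{[0]}=U$ and $U^{[n]}=cU$. By (T1), all the $U^{[j]}$ have $r-1$ sign changes and start with the sign $+$. They vanish at $0$, so
$$2Nb_j=\partial U^{[j]}(0)\ge0,\qquad 0\le j<n .$$
In particular $v'(0)=Nb_0\ge0$, and by convexity $f$ is strictly increasing on $(0,1)$. Lemma \ref{half} gives $\kappa_2<1$.

On the other hand, let $\eta_i=c|U|\mathbf 1_{I_i}$ and $d_i=\int_{I_i}cU^2dt$. The matrix
$$M_{ij}=(d_id_j)^{-1/2}\int_0^\infty\eta_i\,\GG\eta_j\,dt$$
is positive definite. All its minors are nonnegative, by the Cauchy--Binet formula. Since $U=\GG(cU)$, it fixes the vector $\big((-1)^i\sqrt{d_i}\big)$. Thus the symmetric matrix $\big((-1)^{i+j}(M^{-1})_{ij}\big)$ has nonnegative entries and fixes a positive vector. Its norm is therefore $1$, and $M\ge I$.

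On $I_1\cup I_3$ we have $p(t)>p(-t)$, and hence $c\le p$. So every $\eta\in\operatorname{span}\{\eta_1,\eta_3\}$ satisfies
$$\int_0^\infty\eta\,\GG\eta\,dt\ge\int_0^\infty\frac{\eta^2}c\,dt\ge\int_0^\infty\frac{\eta^2}p\,dt .$$
The min-max principle gives $\kappa_2\ge1$, a contradiction.
\end{proof}

\begin{proposition}\label{abs}
Let $\alpha_*<\alpha<1$ and let $v$ be a nonconstant solution. Then $v^{(j)}\ge0$ on $[0,1]$ for all $j\ge1$. The function $g=\hat f$ is concave and decreasing, with $0<g<1$ on $(0,1)$, and
\begin{equation}\label{alpha}
\alpha=\alpha_*+C_N\frac{\av{g^2}}{\av g}.
\end{equation}
In particular $\alpha<\frac12$ and $\theta(f)\le(\alpha-\alpha_*)/C_N$.
\end{proposition}

\begin{proof}
The cases $j=1,2$ follow from Propositions \ref{convex} and \ref{even}. For $j\ge3$, write $f^{(j)}/f=v^{(j)}+S_j$. Here $S_j$ has parity $(-1)^j$ and is a polynomial in $v',\dots,v^{(j-1)}$ with nonnegative coefficients. Since $\|K_j\|\le\|K_2\|<1$,
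$$\sqrt p\,v^{(j)}\sech^jt=\sum_{i\ge1}K_j^i\big(\sqrt p\,S_j\sech^jt\big).$$
On even or odd functions, $\PP_j^{-1}$ is a product of Neumann or Dirichlet Green operators. So $K_j$ preserves nonnegativity on $(0,\infty)$ in each parity class, and the first claim follows by induction.

It follows that $f^{(j)}\ge0$ on $[0,1]$ for all $j$. By Bernstein's theorem, $f=\sum_{j\ge0}\pi_jh_j$, with $h_j$ as in the proof of Lemma \ref{lq}, $\pi_j\ge0$, $\sum\pi_j=1$ and $0<\pi_0<1$. The series converges in $C^\infty[-1,1]$, because its coefficients are nonnegative and $f$ is smooth up to $x=1$. Thus $g=\sum\pi_j(1-r^j)$, which has the stated properties. Formula \eqref{alpha} is \eqref{poho} combined with \eqref{qg}. The last two claims follow from $\av g^2\le\av{g^2}<\av g$.
\end{proof}

\section{The Linearized Equation}

Let $\M$ be the set of pairs $(\alpha,v)$ such that $0<\alpha<1$, $v$ is an even solution, and $v'\ne0$ on $(0,1)$. By Section 3, $\M$ contains every nonconstant solution with $\alpha>\alpha_*$. By \eqref{poho}, on $\M$ the density $f$ increases on $(0,1)$ if $\alpha>\alpha_*$, and decreases if $\alpha<\alpha_*$.

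Fix $(\alpha,v)\in\M$. Up to a positive factor, the second variation of $J_\alpha$ is
$$\int\varphi P\varphi\,dw-\lambda N!\int\varphi^2f\,dw,\qquad\text{where }\int\varphi f\,dw=0 .$$
On odd functions of $x$, Lemma \ref{half} shows that it has index one and trivial kernel. On even functions of $x$ it is governed by the operator
$$\T\varphi=\lambda G(f\varphi)-\lambda\int G(f\varphi)f\,d\sigma .$$
This operator is compact, self-adjoint and positive on the even functions of mean zero in $L^2(f\,d\sigma)$, and $\PP_0\T\varphi=p\varphi$. Let $\tau_1\ge\tau_2\ge\cdots$ be its eigenvalues, with orthonormal eigenfunctions $\varphi_1,\varphi_2,\dots$.

\begin{lemma}\label{tau2}
We have $\tau_2<1$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let $\PP^\varepsilon=(\varepsilon^2-\partial^2)\prod_{i=1}^{n-1}(4i^2-\partial^2)$, and apply (T2) to $\sqrt p\,(\PP^\varepsilon)^{-1}\sqrt p$ on $\R$. Its eigenfunctions are alternately even and odd. So its third even eigenvalue is smaller than its second odd eigenvalue. The latter is at most $\kappa_2$, since $(\PP^\varepsilon)^{-1}\le\GG$ on odd functions.

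Hence every three-dimensional space of even functions in $C_c^\infty(\R)$ contains some $\varphi\ne0$ with $\int p\varphi^2dt\le\kappa_2\int\varphi\PP^\varepsilon\varphi\,dt$. Apply this to $\zeta(t/R)V$, where $\zeta$ is an even cutoff function and $V=\operatorname{span}\{1,\varphi_1,\varphi_2\}$. Let $\varepsilon\to0$ and then $R\to\infty$. The form of $\PP_0$ involves only derivatives of $\varphi$, so the cutoff errors tend to zero. We obtain $0\ne\varphi\in V$ with
$$\int p\varphi^2dt\le\kappa_2\int\varphi\PP_0\varphi\,dt.$$
If $\tau_2\ge1$, then $\int\varphi\PP_0\varphi\,dt\le\int p\varphi^2dt$ on $V$. This contradicts $\kappa_2<1$.
\end{proof}

\begin{lemma}\label{tau1}
If $\alpha>\alpha_*$, then $\tau_1>1$.
\end{lemma}

\begin{proof}
Let $\delta=\delta_f$. It suffices to show that $\int(\alpha\delta/f-G\delta)\,\delta\,d\sigma<0$. By \eqref{lin}, \eqref{alpha} and \eqref{qg}, this amounts to
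$$A:=2\av g\av{g\hat\delta}-\av{g^2}\av{\hat\delta}>0,\qquad g=\hat f .$$
A direct computation gives $\delta_{h_j}=(2j+1)(h_{j+1}-h_j)$. With $z=1-r$, it follows that $\hat\delta=z(1-g-2rg_r)$. Integration by parts gives $\av{rz\,k_r}=\av{k}-(d+1)\av{zk}$ for smooth $k$. Therefore
$$\av{\hat\delta}=\av z+(2d+1)\av{zg}-2\av g,\qquad\av{g\hat\delta}=\av{zg}+d\av{zg^2}-\av{g^2},$$
and
$$A=2d\big[\av g\av{zg^2}-\av{g^2}\av{zg}\big]+\big[\av g\av{zg}-\av{g^2}\av z\big]+\av{zg}\av{g-g^2}.$$
As a function of $z$, $g$ is increasing and concave, and it vanishes at $z=0$. So $z$, $g$ and $z/g$ are all nondecreasing in $z$. Chebyshev's inequality with weight $g$, applied to the pairs $(z,g)$ and $(z/g,g)$, shows that both brackets are nonnegative. The last term is positive because $0<g<1$.
\end{proof}

\begin{lemma}\label{order}
Suppose that $\tau_1\ge1$. Let $\psi_0=\pm(1-1/f)$, with the sign chosen so that $\psi_0$ increases on $(0,1)$. Then $\varphi_1$ can be chosen with $\varphi_1'>0$ on $(0,1)$, and $\varphi_1'/\psi_0'$ is monotone there in the same direction as $f$. Moreover, $\partial\T\varphi=\mathcal K\partial\varphi$ on $(0,\infty)$ for a positive TN kernel $\mathcal K$.
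\end{lemma}

\begin{proof}
Let $A(t)=\int_0^tp$ and $B(t)=\int_t^\infty p$. For even $\varphi$ of mean zero,
$$\partial\T\varphi=\Gamma_1\cdots\Gamma_{n-1}\int_t^\infty p\varphi,\qquad\int_t^\infty p\varphi=\frac1{B(0)}\int_0^\infty A(\min(t,s))B(\max(t,s))\,\partial\varphi(s)\,ds .$$
By (T0), this proves the last claim. It also shows that $\T$ turns convergence in $L^2(f\,d\sigma)$ into pointwise convergence of derivatives.

By Lemma \ref{tau2}, $\tau_1$ is simple, so $\tau_1^{-k}\T^k$ tends to the projection onto $\varphi_1$. Write $\varphi_1$ as a difference of two nondecreasing functions of mean zero and iterate. This shows that $\varphi_1$ is monotone. We may then assume $\varphi_1'>0$, by the positivity of $\mathcal K$. In particular $\int\psi_0\varphi_1f\,d\sigma>0$.

By \eqref{v}, $\T\psi_0=\pm v+\text{const}$, so $(\T\psi_0)'/\psi_0'=f$. By (T1), each quotient $(\T^{k+1}\psi_0)'/(\T^k\psi_0)'$ is monotone in the same direction as $f$. Multiplying these quotients and letting $k\to\infty$ completes the proof.
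\end{proof}

\begin{lemma}\label{ring}
If $\alpha<\alpha_*$, then $\tau_1\ne1$.
\end{lemma}

\begin{proof}
Suppose that $\tau_1=1$. Put $h=f\varphi_1$ and $k=1-f=f\psi_0$. Both have $\sigma$-mean zero and change sign once on $(0,1)$, from $-$ to $+$. So $a=\theta(h)/\theta(k)>0$. The left side of \eqref{lin} vanishes for this $h$. Together with \eqref{poho}, this gives $2q(k,h)=a\,q(k)$.

By Lemma \ref{order}, $a\psi_0-\varphi_1$ is a valley. Lemma \ref{valley}, applied to $ak-h$, gives $q(k,h)\ge a\,q(k)$. Since $a\,q(k)>0$, this is a contradiction.
\end{proof}

Thus every element of $\M$ is nondegenerate among axially symmetric functions.

\section{Bifurcation and Proof of Theorems \ref{main1} and \ref{main3}}

\begin{lemma}\label{compact}
If $0<\alpha_0<\alpha_1<\frac12$, then the elements of $\M$ with $\alpha_0\le\alpha\le\alpha_1$ are bounded in every $C^k(\Sp^N)$.
\end{lemma}

\begin{proof}
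All constants below depend only on $N$, $\alpha_0$ and $\alpha_1$. By \eqref{chi}, $\chi=W-(\lambda-1)x$ and $\partial v=N(\lambda x-W)$. In particular $W(\infty)=\lambda$. By \eqref{dW}, $\partial W$ is the convolution of $p$ with a positive kernel bounded by $Ce^{-2|t|}$. Also $\int p\,dt\le C$.

It suffices to prove that $p\le Ce^{-\gamma t}$ for $t\ge T$, with constants $T>0$ and $0<\gamma\le1$. Indeed, this gives $\partial W\le Ce^{-\gamma|t|}$ and then $|\partial v|\le Ce^{-\gamma|t|}$. So $v$ is bounded, and elliptic regularity applies.

If $\alpha<\alpha_*$, then $f$ is a probability density decreasing in $|x|$. So $f\le C$ for $t\ge1$, which gives the bound.

Let $\alpha>\alpha_*$. Since $|\chi|\le\lambda$, the function $\ln p$ is uniformly Lipschitz, and so $p\le C$. By Proposition \ref{abs},
$$\int(1-x^2)f\,d\sigma=\frac N{N+1}(1-\theta(f))\ge c>0.$$
Hence there are constants $c_1,T_1>0$ and a point $t_1\in[0,T_1]$ with $p(t_1)\ge c_1$. Since $\int p\,dt\le C$, there are a constant $T$ and a point $t_2\in(T_1,T]$ with $p(t_2)\le c_1/e$. So $N\chi\ge1/T$ at some point of $(0,T)$. By (b) in the proof of Lemma \ref{half}, $\chi/x$ is nondecreasing. Therefore $-\partial\ln p=N\chi\ge1/T$ on $[T,\infty)$, and the bound follows.
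\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main3}]
We work in the space of even functions of $x$ in $H^N(\Sp^N)$ with mean zero.

\emph{Step 1: the nodal property is stable.} For any nonconstant solution, $\sqrt p\,v'\sech t$ is an eigenfunction of $K_1$ with eigenvalue $1$, by \eqref{cyl}. By (T2), an even nonconstant solution belongs to $\M$ exactly when $1$ is the second eigenvalue of $K_1$. The eigenvalues of $K_1$ are simple and depend continuously on $(\alpha,v)$. For $v=0$ they are $\lambda/\lambda_k$, $k\ge1$. It follows that $\M$ is open and closed among the even nonconstant solutions, that it can accumulate at $v=0$ only for $\alpha=\alpha_*$, and that it contains all even nonconstant solutions near $(\alpha_*,0)$.

\emph{Step 2: counting.} Let $I$ be $(0,\alpha_*)$ or $(\alpha_*,\frac12)$. By Section 4 and the implicit function theorem, the projection $(\alpha,v)\mapsto\alpha$ from $\M\cap\{\alpha\in I\}$ to $I$ is a local diffeomorphism. By Step 1 and Lemma \ref{compact}, it is proper. So the number of points in a fiber is finite and constant on $I$.

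As $\alpha\to\alpha_*$, the points of the fiber tend to $0$. This follows from Lemma \ref{compact} and the rigidity at $\alpha_*$. At $(\alpha_*,0)$ the kernel of the linearization is spanned by $Y$, and the transversality condition holds because $PY\ne0$ is a multiple of $Y$. By the Crandall--Rabinowitz theorem \cite{CR}, the nontrivial solutions near this point form one smooth curve $\big(\alpha(\varepsilon),\,\varepsilon Y+O(\varepsilon^2)\big)$. Testing \eqref{v} with $Y$ gives
$$\frac{d\alpha}{d\varepsilon}(0)=\frac{\alpha_*}2\,\frac{\int Y^3d\sigma}{\int Y^2d\sigma}=\frac{2(N-1)}{(N+1)(N+5)}>0 .$$
So every fiber over either interval is a single point, and the two halves join smoothly at $\alpha_*$. With Sections 3 and 4, this proves Theorem \ref{main3}(i), (ii) and all of Theorem \ref{main1} except the last assertion.

\emph{Step 3: the limit $\alpha\uparrow\frac12$.} By \eqref{alpha}, $\av{g^2}/\av g\to1$. Hence $g(0)\to1$ and $\av{g(1-g)}\to0$. Concavity gives $g\ge(1-r)g(0)$, so $\theta(f)=\av g\to1$. Thus $\int x^2f\,d\sigma\to1$. Since $f$ is even, this is the stated concentration.

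\emph{Step 4: the Morse index.} Decompose $H^n(\Sp^N)$ according to spherical harmonics $\Theta_\ell$ of degree $\ell$ on $\Sp^{N-1}$. The functions $\Theta_\ell\,F_{k-\ell}^{N+2\ell}(x)\sech^\ell t$ are spherical harmonics of degree $k$ on $\Sp^N$. So, by \eqref{Pj}, $P$ acts in the $\ell$-th sector as $\cosh^Nt\,\PP_\ell$.

The sector $\ell=0$ contributes two negative directions and no kernel, by Lemmas \ref{half}, \ref{tau2} and \ref{tau1}. The sector $\ell=1$ has multiplicity $N$, and $1$ is the second eigenvalue of $K_1$. It contributes $N$ negative directions and the kernel elements $\xi_iv'(x)$, $2\le i\le N+1$, which are the infinitesimal rotations. The sectors $\ell\ge2$ are positive, because $\|K_\ell\|\le\|K_2\|<1$. This proves Theorem \ref{main3}(iii).
\end{proof}

\section{Proof of Theorem \ref{main2}}

\begin{lemma}\label{mono}
On $(\alpha_*,\frac12)$ we have $\frac d{d\alpha}\E(u_\alpha)>0$.
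\end{lemma}

\begin{proof}
Dots denote $d/d\alpha$. Put $k=\lambda(f-1)=Pv/N!$. Then $\E=\int vk\,d\sigma$ and $\dot\E=2\int v\dot k\,d\sigma$. With $\psi_0=1-1/f$, we have
$$\dot k=\lambda f\psi,\qquad\psi=\dot f/f-\lambda\psi_0.$$
Differentiating \eqref{v} gives $\T\psi=\dot f/f$, that is, $(\T-1)\psi=\lambda\psi_0$. Write $\psi_0=a\varphi_1+\psi^\perp$ with $\psi^\perp\perp\varphi_1$. Since $\tau_1>1>\tau_2$,
$$\psi=\frac{\lambda a}{\tau_1-1}\,\varphi_1-\lambda\sum_{j\ge0}\T^j\psi^\perp .$$
By Lemma \ref{order} and (T1), each quotient $(\T^j\psi^\perp)'/\varphi_1'$ is nonincreasing on $(0,1)$. So $\psi'/\varphi_1'$ is nondecreasing, and $\psi$ is a valley.

Identity \eqref{poho} reads $q(k)=(1-\lambda\alpha_*)\theta(k)$. Differentiating it, we get
$$2q(k,\dot k)=(1-\lambda\alpha_*)\,\theta(\dot k)+\lambda^2\alpha_*\theta(k).$$
If $\theta(\dot k)=0$, then $q(k,\dot k)>0$, contrary to Lemma \ref{valley}. So $\theta(\dot k)$ never vanishes. Since $\theta(k)$ is positive and tends to $0$ as $\alpha\downarrow\alpha_*$, we conclude that $\theta(\dot k)>0$.

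Thus $\int\dot k\,d\sigma=0<\int x^2\dot k\,d\sigma$, and the sign pattern of $\dot k$ on $(0,1)$ is $-,+$ or $+,-,+$. In the first case $\int v\dot k\,d\sigma>0$, because $v$ is increasing on $(0,1)$. In the second case, let $\beta_0+\beta_1x^2$ interpolate $v$ at the two sign changes. By Proposition \ref{abs}, $v$ is an increasing convex function of $x^2$. Hence $\beta_1>0$ and $(v-\beta_0-\beta_1x^2)\dot k\ge0$. Again $\int v\dot k\,d\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $E_0>0$ and put
$$F(E)=\tfrac12\max\big\{\alpha_*E,\ \alpha_*E_0+\tfrac34(E-E_0)\big\}.$$
We maximize $\Phi-F(\E)$ over the functions in $\mathfrak L_r$ with mean zero. By \eqref{cy}, maximizing sequences are bounded in $H^n$. By Beckner's inequality, the map $u\mapsto e^{Nu}$ takes weakly convergent sequences to sequences converging in $L^1$. So a maximizer exists. The maximum is positive, since for $Nu=\varepsilon Y$
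$$\Phi-\frac{\alpha_*}2\E=\frac{\varepsilon^3}6\int Y^3d\sigma+O(\varepsilon^4),\qquad\int Y^3d\sigma>0.$$

Let $u$ be any maximizer, and define $v$ and $f$ as before. Then $u$ is not constant. The multiplier rule gives
$$\alpha Pv=N!\,(f-1)+a\,xf$$
for some $a\in\R$ and $\alpha\in[\alpha_*,\frac34]$. Here $\alpha=\alpha_*$ if $\E(u)<E_0$, and $\alpha=\frac34$ if $\E(u)>E_0$. By elliptic regularity, $v$ is smooth. As in the Kazdan--Warner argument of \cite{CY}, test this equation with $x$ and with $(1-x^2)v'$. With $m=\int x^2f\,d\sigma<1$, this gives
$$a\Big((N+1)m-1-\frac{Nm}\alpha\Big)=0 .$$
The bracket is at most $m-1<0$, so $a=0$.

By Theorem \ref{main1}, $\alpha_*<\alpha<\frac12$ and $u=u_\alpha$. Consequently $\E(u_\alpha)=E_0$. Together with Lemma \ref{mono}, this proves the first assertion of the theorem. It also shows that $u_{\alpha(E_0)}$ is the only normalized maximizer of $\Phi$ on $\mathfrak L_r\cap\{\E=E_0\}$.

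Finally, $u_\alpha$ is a critical point of $\frac\alpha2\E-\Phi$, so $\dot\Phi=\frac\alpha2\dot\E$ along the branch. Both $\Phi$ and $\E$ vanish at $\alpha_*$. Hence the maximum of $\Phi$ at energy $E_0$ is $\frac12\int_0^{E_0}\alpha(E)\,dE$, which is \eqref{opt}.
\end{proof}

\section{Discussion}

Three questions are not settled here.

First, our proofs need $N$ to be even, because they rest on the factorization \eqref{Pj} and the total positivity that it provides. We do not know whether Theorem \ref{main1} holds in odd dimensions.

Second, for $\alpha<\alpha_*$ we count only the even solutions with one critical latitude. Other branches bifurcate from the constants at $\alpha=1/\lambda_k$, $k\ge3$, and we do not determine how many solutions they carry.

Third, \eqref{opt} is proved on $\mathfrak L_r$, and it is natural to expect it on all of $\mathfrak L$. This would follow if the maximizers of $\Phi$ on $\mathfrak L\cap\{\E=E\}$ were known to be axially symmetric.

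\end{document}
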